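\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\begin{document}
\title{Mixing of the Open ASEP with Light Particles \\ in the Maximal Current Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
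\begin{abstract}
Schmid and Yang \cite{SY24,SY26} studied the mixing time of the open ASEP with light particles in the high and low density phases. This article determines it in the maximal current phase, for every asymmetry $0<q<1$ and every fixed number $r\geq1$ of light particles. The mixing time on $N$ sites is of order $N^2$, rather than the KPZ scale $N^{3/2}$, and there is no cutoff. The light particles collect at the two ends and occasionally cross the system in groups. We show that on the scale $N^2$ these crossings form an explicit reversible Markov chain on $\{0,\dots,r\}$, which gives the exact limit of the distance to stationarity. The proof uses the Enaud--Derrida representation and the separation of a reweighted random walk from its starting height, as in Himwich's construction \cite{Him24} of the open KPZ stationary measure.
\end{abstract}
\maketitle

\section{Introduction}

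The open asymmetric simple exclusion process (ASEP) with light particles, also called the two-species open ASEP with semi-permeable boundaries, is a Markov chain $(\zeta_t)_{t\ge0}$ on words in $\{0,*,1\}^N$. The letters stand for a hole, a light particle and an ordinary particle, and are ordered by $0<*<1$. Two adjacent unequal letters are exchanged at rate $1$ if the larger is on the left, and at rate $q$ otherwise. At site $1$, the changes $0\to1$ and $1\to0$ have rates $\alpha$ and $\gamma$. At site $N$, the changes $1\to0$ and $0\to1$ have rates $\beta$ and $\delta$. The number $r$ of light particles is conserved, and $r=0$ is the usual open ASEP. Throughout, we fix $r\geq 1$ and rates in the maximal current phase,
\begin{equation}\label{e:mc}
0<q<1,\qquad \gamma,\delta\ge0,\qquad \alpha-\gamma>\frac{1-q}{2},\qquad \beta-\delta>\frac{1-q}2 .
\end{equation}
Let $C\geq D$ be the roots of $\alpha z^2+(\alpha-\gamma-1+q)z-\gamma$, and let $A\ge B$ be the roots of the same polynomial with $(\beta,\delta)$ in place of $(\alpha,\gamma)$. Under \eqref{e:mc}, we have $-1<B,D\le0\le A,C<1$.

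\begin{definition}
Let $P_t$ be the transition kernel of the process with $r$ light particles and $\Pi$ its stationary measure. We set
\[
d_N(t):=\max_\zeta\TV{P_t(\zeta,\cdot)-\Pi},\qquad t^{N}_{\mathrm{mix}}(\eps):=\inf\{t:d_N(t)\le\eps\}.
\]
We write $K(\zeta)$ for the number of light particles in $[1,N/2]$, and $\Pi_k:=\Pi(\,\cdot\mid K=k)$.
\end{definition}

The limit is described in terms of $[j]:=(1-q^j)/(1-q)$ and $(z;q)_k:=\prod_{i=0}^{k-1}(1-zq^i)$.

\begin{definition}\label{d:chain}
For $k\geq0$, let
\[
a_k:=\frac{(C;q)_k(D;q)_k}{(q;q)_k(CD;q)_k},\qquad b_k:=\frac{(A;q)_k(B;q)_k}{(q;q)_k(AB;q)_k}.
\]
Let $\Q=\Q^{(r)}$ be the Markov generator on $\{0,\dots,r\}$ with off-diagonal entries
\[
\Q(k,k-j):=\frac{3}{2[j]}\,\frac{a_{k-j}}{a_k},\qquad \Q(k,k+j):=\frac3{2[j]}\,\frac{b_{r-k-j}}{b_{r-k}},\qquad j\geq1.
\]
It is reversible for the probability measure $\varpi(k)\propto a_kb_{r-k}$. We set $d(t):=\max_k\TV{e^{t\Q}(k,\cdot)-\varpi}$.
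\end{definition}

\begin{remark}
For one light particle,
\[
d(t)=\frac{\max(a_1,b_1)}{a_1+b_1}\exp\left(-\frac32\Big(\frac1{a_1}+\frac1{b_1}\Big)t\right),\qquad a_1=\frac{2(\alpha-\gamma)-(1-q)}{(1-q)(\alpha+\gamma)},
\]
and $b_1$ is given by the same formula in $(\beta,\delta)$.
\end{remark}

Our main result is the following.

\begin{theorem}\label{t:main}
Assume \eqref{e:mc} and fix $r\ge1$. For every $t>0$,
\[
\lim_{N\to\infty}d_N(tN^2)=d(t).
\]
In particular, for every $\eps\in(0,1/2)$, the ratio $t^N_{\mathrm{mix}}(\eps)/N^2$ converges to $d^{-1}(\eps)\in(0,\infty)$, and there is no cutoff.
\end{theorem}

The stationary measure of this model was found in matrix product form by Arita \cite{Ari06} for $q=0$ and by Uchiyama \cite{Uch08} in general. Ayyer, Lebowitz and Speer \cite{ALS09} and Schmid and Yang \cite{SY24} studied where it places the light particles. The closest results to ours are the mixing time bounds of Schmid and Yang in the high and low density phases, first in the fan region \cite{SY24} and then in the shock region \cite{SY26}. To our knowledge, not even the exponent was known in the maximal current phase. Without light particles, the scale in this phase is $N^{3/2}$ according to the prediction of Gantert, Nestoridi and Schmid \cite{GNS23}; see \cite{Sch23,SS22} for $q=0$ and \cite{FS25} for the triple point. Theorem \ref{t:main} shows that a single light particle raises the exponent to $2$. We do not treat $q=0$, the boundary of the phase, or $r$ growing with $N$.

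Following Barraquand and Le Doussal \cite{BLD23}, Himwich \cite{Him24} used the representation of Enaud and Derrida \cite{ED04} to view the open ASEP stationary measure as a random walk with a weight $1-q^n$ at height $n$. The starting height is summed against counting measure and is handled apart from the path. We use this device twice. It gives our estimates on stationary measures, including the numbers $a_k$. It also gives a dynamical estimate: a weight of the same kind, evaluated on the sum of two height functions and summed over a vertical shift, solves the Poisson equation for the current.

\subsection{Outline and Discussion}
Section \ref{s:back} sets up the couplings and the representation, states the main technical result (Theorem \ref{t:tech}), and deduces Theorem \ref{t:main} from it.

\begin{remark}
We describe the method in general terms. Whenever a light particle meets a reservoir, it can be regarded as a newly created discrepancy between two ordinary open ASEPs. We call such a discrepancy a transit if it is later absorbed at the opposite end. We establish the following.
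\begin{enumerate}
\item Transits are created at rate $O(N^{-2})$. After a bounded time, this rate essentially does not depend on the initial configuration.
\item A transit is unlikely to be undone by a nearby transit in the opposite direction.
\item Everything except $K$ relaxes in time $o(N^2)$.
\item The limiting jump rates for $r$ and $r-1$ light particles satisfy linear relations, which together with stationarity determine them.
\end{enumerate}
The main difficulty is that transits are rare events of a non-reversible chain, so closeness to stationarity in total variation says little about them. Steps (1) and (2) address this.

Several ingredients come from elsewhere. The two-path weight in Section \ref{s:key} is a form of Lazarescu's transfer matrix \cite{Laz13}, and the resulting corrector is a lattice analogue of the one Gu and Komorowski \cite{GK24} found for the periodic KPZ equation. Comparing discrepancies through their labels goes back to Bal\'azs and Sepp\"al\"ainen \cite{BS10}. Differences of stationary currents were used to control second class particles in \cite{GNS23,FS25}. The conclusion is a metastability statement of the kind studied in \cite{BL10}.
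\end{remark}

Section \ref{s:key} proves (1) and (2), Section \ref{s:couple} proves (3), and Section \ref{s:conv} proves (4). Appendix \ref{a:tech} contains two technical proofs, and Appendix \ref{a:point} contains the asymptotics of the matrix products.

\section{Background and Main Technical Result}\label{s:back}

\subsection{Notation}
We write $f\lesssim g$ or $f=O(g)$ if $|f|\le cg$ for a constant $c$ depending only on $q,\alpha,\beta,\gamma,\delta,r$. The symbol $o(1)$ and the phrase ``with high probability'' refer to $N\to\infty$ with everything else fixed. The ordinary open ASEP is denoted by $\xi_t$, its stationary measure by $\pi$, and its stationary current by $J$. The empty and full configurations are $\mathbf 0$ and $\mathbf 1$. We set
\[
\tau:=\gamma/\alpha=-CD,\qquad \tau':=\delta/\beta,\qquad \partial:=\partial_\alpha-\partial_\gamma,
\]
with one-sided derivatives when $\gamma$ or $\delta$ vanishes. Note that $\tau,\tau'\in[0,1)$. Reversing space and exchanging $0$ with $1$ exchanges $(\alpha,\gamma)$ with $(\beta,\delta)$. We call this reflection, and we use reflected statements freely.

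We will use the following principle of repeated attempts. Suppose that $G_i\in\mathcal F_i$ and $S_i\in\mathcal F_{i+1}$ for $1\le i\le m$, that $\P(G_i)\ge1-\theta$, and that $\P(S_i\mid\mathcal F_i)\ge c$ on $G_i$. Then
\begin{equation}\label{e:attempts}
\P(\text{no $S_i$ occurs})\le\theta+1/(cm).
\end{equation}
Indeed, for each $i$, the probability that $S_i$ is the first to occur is at least $c(\P(\text{no $S_j$ occurs})-\theta)$.

\subsection{The open ASEP and its discrepancies}
All processes are driven by the same Poisson clocks. Each bond rings at rate $1+q$. A ring puts the larger letter on the right with probability $1/(1+q)$, and on the left otherwise. The left end rings at rate $\alpha+\gamma$. Such a ring writes $1$ at site $1$ with probability $\alpha/(\alpha+\gamma)$ and writes $0$ otherwise, unless the site holds $*$. The right end is the reflection of the left.

For $\eta\in\{0,1\}^N$ and a site $x$, run two open ASEPs from $\eta$ with $\eta_x$ set to $0$ and to $1$. They differ at a single site $X_t$, which we call a \emph{line}. The line is alive until an end rings while the line occupies the corresponding site. It then exits, and we set $X_t=\mathsf L$ or $\mathsf R$. The lower process $e_t$ is its \emph{environment}. We write $\P_{\eta,x}$ for the law, and put
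\[
p^t_x(\eta):=\P_{\eta,x}(X_t=\mathsf R),\qquad p_x:=p_x^\infty,\qquad p:=p_1,\qquad \bar p:=1-p_N,\qquad g:=\E_\pi p .
\]

Now let $\omega^0\le\dots\le\omega^m$ be open ASEPs such that consecutive ones initially differ at one site. They define $m$ lines, and we say that lines of smaller index have higher priority. The positions of the lines, listed from left to right, are called \emph{slots}. They are determined by $(\omega^0,\omega^m)$, and a slot keeps its line after exiting. A \emph{gate} is a ring of a bond whose two sites both carry lines. Gates do not affect $(\omega^0,\omega^m)$. Hence, given this pair of trajectories and the times of the gates, each gate independently puts the line of higher priority on the right with probability $1/(1+q)$.

For two lines, let $\Gamma_t$ be the event that by time $t$ a gate has occurred and exactly one of the lines has exited on the right. Let $\kappa(\eta;x,y):=\P(\Gamma_\infty)$ when the lines start from $x$ and $y$ and the other sites are given by $\eta$. We call $f\geq0$ \emph{tame} if $f(\eta)\lesssim f(\eta')$ whenever $\eta$ and $\eta'$ differ at one site. The next lemma is proved in Appendix \ref{a:tech}.

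\begin{lemma}\label{l:gates}
\begin{enumerate}
\item If $\eta'$ is obtained from $\eta$ by adding a particle at $z\ne x$, then $p_x^t(\eta)-p_x^t(\eta')=\frac{1-q}{1+q}\P(\Gamma_t)$ for $t\le\infty$, where the two lines start from $x$ and $z$. In particular, $p_x^t$ is nonincreasing.
\item The functions $p_x$, $1-p_x$ and $\kappa(\cdot\,;x,y)$ are tame. If $f(e,y)\ge0$ is tame in $e$, uniformly in $y$, then $\eta\mapsto\E_{\eta,x}f(e_t,X_t)$ is tame.
\item Among at most $r$ lines, consider the two starting from $x<y$. The probability that the first exits on the right and the second on the left is $O(\kappa(\omega_0^0;x,y))$.
\end{enumerate}
\end{lemma}

Let $\zeta^-$ and $\zeta^+$ be obtained from $\zeta$ by replacing every $*$ by $0$ and by $1$, respectively. We say that $\xi$ is \emph{inside} $\zeta$ if $\zeta^-\le\xi\le\zeta^+$. This relation is preserved by the dynamics.

We represent the light particles as lines by maintaining a chain $\zeta^-=\omega^0\le\dots\le\omega^r=\zeta^+$. Its members evolve as ordinary open ASEPs. When an end rings at a light particle, the line there exits and two members merge. We then add $\zeta^-$ at the bottom of the chain if the ring wrote $1$, or $\zeta^+$ at the top if it wrote $0$. Thus a new line is \emph{born} at that end. Off its site, its initial environment is $\zeta^-$ or $\zeta^+$, which differs in at most $r$ sites from any $\xi$ inside $\zeta$. A line that exits at the end opposite to its birth is a \emph{transit}. In the stationary process, we run $\zeta_t$, the lines, and a stationary $\xi_t$ inside $\zeta_t$ for all $t\in\mathbb R$.

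Finally, for fixed $w$ there is a \emph{sorting event} of probability $c(w)>0$, depending on the clocks in one unit of time. On it, the two bonds leaving the first $w$ and the last $w$ sites are silent, the first block is turned into $*\cdots*1\cdots1$, and the last into $0\cdots0*\cdots*$, whatever the configuration. It consists of sufficiently many sweeps that put larger letters on the right, write $1$ on the left and write $0$ on the right.

\subsection{The matrix product ansatz and the Enaud--Derrida representation}
We use the matrices indexed by $n\ge1$ whose only nonzero entries are
\[
\bD_{n,n}=\bD_{n,n+1}=[n],\qquad \bE_{n,n}=\bE_{n,n-1}=[n].
\]
Set $\bC:=\bD+\bE$ and $\bA:=\bD\bE-\bE\bD$. Then $\bD\bE-q\bE\bD=\bC$, and consequently $\bD\bA-q\bA\bD=\bA=\bA\bE-q\bE\bA$. The matrix $\bA$ is tridiagonal, with nonnegative entries of size $O(q^n)$ in row $n$. The equations
\[
\langle W|(\alpha\bE-\gamma\bD)=\langle W|,\qquad(\beta\bD-\delta\bE)|V\rangle=|V\rangle,\qquad W_1=V_1=1,
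\]
are three-term recurrences whose limiting characteristic roots are $C,D$ and $A,B$. So $W_n$ and $V_n$ decay exponentially. This holds uniformly for complex rates near the given ones, and hence also for their derivatives.

By the matrix product ansatz \cite{DEHP93,Uch08}, the weight obtained by substituting $\bE,\bA,\bD$ for $0,*,1$ in a word and applying $\langle W|\cdot|V\rangle$ is stationary. Expanding the product gives a walk which starts at height $n$ with weight $W_n$ and collects a factor $[n]$ at each step.

We also use the formula of Uchiyama, Sasamoto and Wadati \cite{USW04}. Since $\gamma\delta<\alpha\beta$, the algebra determines the left-hand side from $\langle W|V\rangle$, so the formula holds in any representation:
\begin{equation}\label{e:usw}
Z_N:=\langle W|\bC^N|V\rangle=\frac{\langle W|V\rangle}{(1-q)^N}\frac{I_N}{I_0},\qquad I_N:=\int_0^\pi\frac{(2+2\cos\theta)^N\,|(e^{2i\theta};q)_\infty|^2}{\prod_{z\in\{A,B,C,D\}}|(ze^{i\theta};q)_\infty|^2}\,d\theta .
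\end{equation}
Moreover, $J=Z_{N-1}/Z_N$. The following facts are proved in Appendix \ref{a:point}. Part (4) overlaps with \cite{ALS09,SY24}, and we include it because we need the explicit weights.

\begin{proposition}\label{p:static}
\begin{enumerate}
\item The first derivatives of $J$ in the boundary rates are $O(N^{-2})$. The mixed derivatives in one of $\alpha,\gamma$ and one of $\beta,\delta$ are $O(N^{-3})$. If $J^*$ is the stationary current of ordinary particles when $r=1$, then
\[
N^2(J-J^*)\to\frac{3\varrho}{2(a_1+b_1)},\qquad\varrho:=\frac\alpha{\alpha+\gamma}-\frac\delta{\beta+\delta}>0 .
\]
\item For fixed $w$, the law of the first $w$ sites under $\pi$ converges to a mixture $\sum_nc_n\mu_n$ with $\sum_n|c_n|<\infty$. Each $\mu_n$ is a probability measure that stochastically dominates i.i.d.\ Bernoulli$(1/2)$ variables. The $c_n$ do not depend on $w$, and the mixture does not depend on $(\beta,\delta)$.
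\item Let $M_w:=\E_\pi\sum_{x>w}\eta_x$. Then $\lim_{w}\limsup_N|\partial M_w|=0$. The same holds for the difference between the values of $M_w$ at two values of $\alpha$ satisfying \eqref{e:mc}.
\item If the distances of the light particles to the nearest end are tight under $\Pi$, then $\Pi(K=k)\to\varpi(k)$.
\end{enumerate}
\end{proposition}

We can now state the main technical result.

\begin{theorem}\label{t:tech}
For every $t>0$ and $0\le k,k'\le r$, as $N\to\infty$:
\begin{enumerate}
\item $\Pi(K=k)\to\varpi(k)$;
\item $\max_\zeta\TV{P_{tN^2}(\zeta,\cdot)-\sum_jP_{tN^2}(\zeta,\{K=j\})\,\Pi_j}\to0$;
\item $\Pi_kP_{tN^2}(K=k')\to e^{t\Q}(k,k')$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}}
The measures $\Pi_j$ have disjoint supports, so Theorem \ref{t:tech} gives
\[
\TV{\Pi_kP_{tN^2}-\Pi}\to\TV{e^{t\Q}(k,\cdot)-\varpi}.
\]
Hence $\liminf d_N(tN^2)\ge d(t)$. Applying part (2) at time $\eps N^2$ gives $\limsup d_N(tN^2)\le d(t-\eps)$, and we let $\eps\to0$. For $s>0$ the matrix $e^{s\Q}$ is invertible and has positive entries. So $d$ is positive and continuous, and it decreases strictly from $1-\min\varpi\ge1/2$ to $0$. The remaining claims follow. \qed

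\section{Two Key Estimates}\label{s:key}

The first estimate says that the rate at which transits are created forgets the initial configuration in bounded time. The second says that transits in opposite directions do not attract each other.

\begin{lemma}\label{l:forget}
We have $g=\partial J\lesssim N^{-2}$. The quantity
\[
\Delta_N(t):=\int_t^\infty\big(\E_{\mathbf 0}\,p(\xi_u)-\E_{\mathbf 1}\,p(\xi_u)\big)du
\]
satisfies $\lim_{t\to\infty}\limsup_N\Delta_N(t)=0$. For each $t_0$ there is a constant $c(t_0)$, independent of $N$, such that for all $\eta$ and $T$,
\begin{equation}\label{e:uniform}
\int_0^T\E_\eta\, p(\xi_u)\,du\le c(t_0)p(\eta)+Tg+\Delta_N(t_0).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:noreturn}
In the stationary process, let $n_\to$ and $n_\gets$ count the transits born during $[0,\eps N^2]$ at the left and right ends. Then $\E[n_\to n_\gets]\lesssim\eps^2+o(1)$.
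\end{lemma}

We need two preliminary results. For the first, attach to $\xi_t$ the height function $H_t(x)$, $0\le x\le N$. It satisfies $H_t(x)-H_t(x-1)=-\xi_t(x)$, and it changes by $\pm1$ when a particle crosses from $x$ to $x+1$ or back, where $0$ and $N+1$ denote the reservoirs. Let $\mathcal L$ be its generator.

Put $\chi_m:=\sqrt{1-q^m}$ for $m\ge0$, and $\chi_m:=0$ for $m<0$. Let $u(m):=0$ for $m<0$, and
\[
u(m):=(-\tau;q)_\infty\sqrt{\frac{(q;q)_\infty}{(q;q)_m}}\ \sum_{k=0}^m\frac{(q;q)_m(-\tau)^k}{(q;q)_k(q;q)_{m-k}},\qquad m\ge0 .
\]
The sum is a Rogers--Szeg\H{o} polynomial $h_m$. Its recurrence $h_{m+1}=(1-\tau)h_m+\tau(1-q^m)h_{m-1}$ is equivalent to
\begin{equation}\label{e:u}
\alpha\big(u(m+1)\chi_{m+1}-u(m)\big)=\gamma\big(u(m-1)\chi_m-u(m)\big).
\end{equation}
Since $\sum_k(-\tau)^k/(q;q)_k=1/(-\tau;q)_\infty$, there is $\rho<1$ such that $|u(m)-1|+|\partial u(m)|\lesssim\rho^m$ for $m\geq0$. Define $v$ in the same way from $\tau'$. For height functions $H,H'$, let $s(x):=H(x)+H'(x)+x$ and
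\[
\Psi(H,H'):=u(s(0))\,v(s(N))\prod_{x:\,s(x)\ne s(x-1)}\chi_{s(x)\vee s(x-1)},\qquad S(H,H'):=\sum_{n\in\mathbb Z}\big(\Psi(H+n,H')-\mathbf 1_{n>0}\big).
\]
The weight $\Psi$ vanishes if $\min s<0$. The series converges, and $S$ increases by $1$ when either argument is shifted up by $1$. Let $H^{\eta}$ be the height function of $\eta$ with $H^\eta(N)=0$.

\begin{lemma}\label{l:dual}
We have $\E S(H_t,H')=\E S(H,H'_t)$. The function $\Phi(H):=\sum_{\eta'}\pi(\eta')S(H,H^{\eta'})$ satisfies $\mathcal L\Phi=J$.
\end{lemma}

\begin{proof}
We check that the part of $\mathcal L$ coming from each bond or end acts on $\Psi$ in the same way in both variables. This is clear when the two configurations agree there.

At a bond, suppose that one configuration reads $00$ or $11$. Then a jump in the other exchanges a flat and a non-flat step of $s$, which leaves $\Psi$ unchanged. Otherwise the configurations read $10$ and $01$, and $s$ is flat at some level $m$. If $m<0$, all terms vanish. If $m\geq0$, the two actions multiply $\Psi$ by $\chi_{m+1}^2-1$ and by $q(\chi_m^2-1)$, and these are equal.

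At the left end, if the configurations differ, then the first step of $s$ is flat and the required identity is \eqref{e:u}. The right end is the same.

Summing over the shift $n$ shows that $\mathcal L$ acts identically on both variables of $S$. As $S$ grows linearly, the first claim follows. For the second, note that $S(H,H')$ is $H'(N)$ plus a function of $H$ and the configuration of $H'$. Under $\pi$, the mean drift of $H'(N)$ is $J$ and that of the other term is zero.
\end{proof}

Consider the two height functions obtained by writing $1$ and $0$ at site $1$. They differ by $1$ to the left of the resulting line and agree elsewhere. The difference of their values of $\Phi$ is a bounded martingale which ends at $\mathbf 1_{\{X_\infty=\mathsf R\}}$. Therefore $(\partial\mathcal L)\Phi=p$, and differentiating $\mathcal L\Phi=J$ gives
\begin{equation}\label{e:poisson}
\mathcal L(\partial\Phi)=\partial J-p,\qquad g=\partial J\lesssim N^{-2}.
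\end{equation}
The second statement follows by averaging the first over $\pi$ and using Proposition \ref{p:static}(1). The usual perturbation formula for a finite chain also gives
\begin{equation}\label{e:dpi}
\partial\pi(f)=\int_0^\infty\E_{\pi,1}\big[f(e_u+\mathbf 1_{X_u})-f(e_u);\,X_u\text{ alive}\big]du .
\end{equation}

\begin{lemma}\label{l:occ}
Let $\sigma(t):=\P_{\pi,1}(X_t\text{ alive})$ and $c_N:=\int_0^\infty\P_{\pi,1}(X_u\text{ alive},X_\infty=\mathsf R)\,du$. Then
\[
\lim_{w}\limsup_N\int_0^\infty\P_{\pi,1}(w<X_u\le N)\,du=0,\qquad\lim_t\limsup_N\int_t^\infty\sigma(u)\,du=0,\qquad c_N\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:dpi}, the first integral is $\partial M_w$, so Proposition \ref{p:static}(3) applies. A line steps left at rate at least $q$ in any environment. So from any site in $[1,w]$ it exits within unit time with probability bounded below, and its expected remaining time in $[1,w]$ is at most a constant $c'(w)$. Thus
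\[
\int_t^\infty\sigma\le c'(w)\sigma(t)+\partial M_w .
\]
Taking $t=0$ gives $\int_0^\infty\sigma\lesssim1$, hence $\sigma(t)\lesssim1/t$, and the second claim follows. Finally, $c_N\le tg+\int_t^\infty\sigma$ for every $t$.
\end{proof}

Summing over birth times and using Lemma \ref{l:gates}(2) to replace the environment at birth by $\xi$, we obtain the following. Its last statement is Theorem \ref{t:tech}(1), and follows from (1) and Proposition \ref{p:static}(4).

\begin{corollary}\label{c:stat}
In the stationary process:
\begin{enumerate}
\item at a fixed time, the distances of the lines to their ends of birth are tight;
\item the expected number of transits born in an interval of length $T$ is $O(T/N^2)$;
\item with high probability, no line alive at a fixed time is a transit.
\end{enumerate}
Moreover, $\Pi(K=k)\to\varpi(k)$.
\end{corollary}

\begin{proof}[Proof of Lemma \ref{l:forget}]
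By \eqref{e:poisson}, $\Delta_N(t)=\E_{\mathbf 0}\partial\Phi(H_t)-\E_{\mathbf 1}\partial\Phi(H_t)$. We write
\[
\partial\Phi(H)=\sum_{\eta'}\partial\pi(\eta')S(H,H^{\eta'})+\sum_{\eta'}\pi(\eta')\,\partial S(H,H^{\eta'})=:\Phi_1(H)+\Phi_2(H).
\]

For $\Phi_1$, we use Lemma \ref{l:dual} to move the evolution to the second variable. If $H_0$ is the height function of $\mathbf 0$, then $s$ is nondecreasing, each factor $\chi_m$ appears at most once, and $S(H_0,H')=s(0)+O(1)$. For $\mathbf 1$, we similarly have $S(H_0,H')=s(N)+O(1)$. Now insert \eqref{e:dpi}. A line alive at time $u$ is run for a further time $t$. It contributes $0$ if it has then exited on the left, $1$ if it has exited on the right, and $O(1)$ if it is alive. For both initial configurations, therefore,
\[
\E\Phi_1(H_t)=c_N+O\Big(\int_t^\infty\sigma\Big).
\]

For $\Phi_2$, only shifts with $\min s+n\ge0$ contribute, so $|\partial S|\lesssim\rho^{\,s(0)-\min s}$. The increments of $s$ are $1-\xi_t(x)-\eta'_x$. Hence this bound is at most
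\[
\rho^{\,s(0)-\min_{x\le w}s(x)},
\]
which is a nonincreasing function of the first $w$ sites of both configurations. On $[1,n]$, the process $\xi_t$ dominates the open ASEP on $n$ sites with right rates $(\beta,\delta)=(1,0)$, started empty. We let $N\to\infty$, then $t\to\infty$, and then $n\to\infty$. By Proposition \ref{p:static}(2), the limit of $\E|\Phi_2(H_t)|$ is at most a constant times the expectation of the last display for a symmetric lazy random walk $s$. This tends to $0$ as $w\to\infty$. Together with Lemma \ref{l:occ}, this proves the claim about $\Delta_N$.

Since $p$ is nonincreasing, both $\E_\eta p(\xi_u)$ and $g$ lie between $\E_{\mathbf 1}p(\xi_u)$ and $\E_{\mathbf 0}p(\xi_u)$. This bounds the part of \eqref{e:uniform} with $u\geq t_0$. For $u\le t_0$, let $\hat\xi$ ignore the clocks of the left end and the first bond, and let $\mathcal N$ count their rings up to time $u$. Then
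\[
p(\eta)\ge\P(\mathcal N=0)\,\E p(\hat\xi_u).
\]
The configurations $\xi_u$ and $\hat\xi_u$ differ in at most $2\mathcal N$ sites, and $\hat\xi$ is independent of $\mathcal N$. Since $p$ is tame, $\E p(\xi_u)\le\E[c^{\mathcal N}]\,\E p(\hat\xi_u)$ for a constant $c$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:noreturn}]
Define a function, tame in $e$, by
\[
f(e,x):=\kappa(e;x,N)\ \text{ for }1\le x<N,\qquad f(e,N):=f(e,\mathsf R):=\bar p(e),\qquad f(e,\mathsf L):=0 .
\]
We first claim that
\begin{equation}\label{e:cross}
\int_0^\infty\E_{\pi,1}\big[f(e_u,X_u);\,X_u\text{ alive}\big]du\lesssim N^{-3}.
\end{equation}
Let $\partial':=2\partial_\beta-\partial_\delta$, so that $\partial'g=(\partial'\pi)(p)+\E_\pi\partial'p$. The first term is nonnegative, because $p$ is nonincreasing and $\pi$ is stochastically decreasing in $\beta$ and increasing in $\delta$.

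The second term is the time integral of the effect on $\P(X_\infty=\mathsf R)$ of an extra ring at the right end, counted with weight $2$ if it writes $0$ and with weight $-1$ if it writes $1$. If $X_u=N$, the total effect is $\bar p(e_u)$. If $X_u<N$, it is at least $\frac{1-q}{1+q}\kappa(e_u;X_u,N)$ by Lemma \ref{l:gates}(1). So the integral in \eqref{e:cross} is $O(\partial'\partial J)$, and Proposition \ref{p:static}(1) proves the claim.

Put $T=\eps N^2$. By reflection, it suffices to count pairs of transits in which a line $X$ is born on the left at some time, and a line $Y$ is born on the right a time $u\le T$ later. Given the past at the birth of $Y$, both are transits with probability $O(f(e_u,X_u))$, by Lemma \ref{l:gates}(2) and (3). Using Lemma \ref{l:gates}(2) again at the birth of $X$, the expected number of such pairs is at most a constant times
\[
T\int_0^T\E_{\pi,1}f(e_u,X_u)\,du .
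\]
The times at which $X$ is alive contribute $o(1)$ by \eqref{e:cross}. For the remaining times, we apply the reflection of \eqref{e:uniform} at the time $\varsigma$ when $X$ exits on the right. Note that
\begin{equation}\label{e:bounce}
\E_{\pi,1}[\bar p(e_\varsigma);X_\infty=\mathsf R]=(\beta+\delta)\int_0^\infty\E_{\pi,1}[\bar p(e_u);X_u=N]\,du\lesssim N^{-3}.
\end{equation}
So these times contribute $O\big(c(t_0)TN^{-3}+Tg(\eps+\bar\Delta_N(t_0))\big)$, where $\bar\Delta_N$ is the reflection of $\Delta_N$. We let $N\to\infty$ and then $t_0\to\infty$.
\end{proof}

\section{Bounds on the Coupling Time}\label{s:couple}

In this section we prove Theorem \ref{t:tech}(2). We start with one light particle. Its transits alternate in direction, so they occur at the same stationary rate $\nu$ in each direction.

A stationary $\xi$ inside $\zeta$ has a particle on the current line if and only if the ring at its birth wrote $1$. This choice is independent of the trajectory of $\zeta$. Comparing the long-run currents of $\xi$ and $\zeta^-$ gives $J-J^*=\varrho\nu$. By Proposition \ref{p:static}(1),
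\begin{equation}\label{e:nu}
N^2\nu\to\frac3{2(a_1+b_1)} .
\end{equation}

\begin{proposition}\label{p:coal}
For every $\eps>0$, with high probability, the ordinary open ASEPs started from all configurations agree at time $\eps N^2$.
\end{proposition}

\begin{proof}
Let $T=\eps N^2$ and let $\xi^*$ be stationary. At \emph{every} ring of the left end, we start a line from site $1$ in each open ASEP under consideration.

\emph{Step 1: changing the environment.} Let $\eta\le\eta'$, and consider a ring at time $s$. Pass from $\xi^\eta_s$ to $\xi_s^{\eta'}$ by adding one particle at a time. Each step defines a pair of lines, one from site $1$ and one from the added particle. Call the ring $t$-bad if the event $\Gamma$ of one of these pairs occurs at the horizon $t\le\infty$. By Lemma \ref{l:gates}(1), this has conditional probability
\begin{equation}\label{e:bad}
O\big(p_1^{t-s}(\xi^\eta_s)-p_1^{t-s}(\xi_s^{\eta'})\big).
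\end{equation}
Suppose that the ring is not $t$-bad. Then either all of the lines from site $1$ in the interpolating environments have exited on the right by time $t$, or none has. In the first case, both lines of every pair have exited, because the left slot can exit on the right only after the right slot. Hence $\xi^\eta_t=\xi^{\eta'}_t$ in that case.

Let $E(\eta)$ be the event that a line started during $[t_0,T]$ in $\xi^\eta$ eventually exits on the right, and let $E^*$ be the same event for $\xi^*$. Comparing both processes with $\xi^{\mathbf 1}$, using \eqref{e:bad} with $t=\infty$, gives
\begin{equation}\label{e:same}
\max_\eta\P(E(\eta))\le\P(E^*)+O(\Delta_N(t_0)).
\end{equation}

\emph{Step 2: a bound in terms of $a_1$.} Consider the stationary process with one light particle. Its lines born on the left are among those started above in the process $\xi$ inside it. Take the Palm measure at the completion of a transit from right to left. By \eqref{e:nu} and the reflection of \eqref{e:bounce}, the Palm mean of $p(\xi)$ is $o(1)$. So by \eqref{e:uniform}, with high probability no line started in the next $t_0$ units of time exits on the right.

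By \eqref{e:same}, the lines of the light particle are therefore all born on the left for the next $T$ units of time, with Palm probability at least $1-\P(E^*)-O(\Delta_N(t_0))-o(1)$. The stationary probability that the current line was born on the left is at least $\nu T$ times this number. By Corollary \ref{c:stat}, that probability tends to $a_1/(a_1+b_1)$. Using \eqref{e:nu}, we find
\[
1-\P(E^*)\le\frac{2a_1}{3\eps}+O(\Delta_N(t_0))+o(1).
\]
Requiring the exit in $E^*$ to occur by time $T$ changes its probability by $O(c_N)$. For the pair $\xi^{\mathbf 0}\le\xi^*$, \eqref{e:bad} bounds the expected number of $T$-bad rings in $[t_0,T]$ by a constant times
\[
\int_{t_0}^T\big(\E_{\mathbf 0}\,p(\xi_s)-\E_\pi p_1^{T-s}\big)ds\le\Delta_N(t_0)+c_N .
\]
By Step 1, and letting $t_0\to\infty$ after $N\to\infty$,
\begin{equation}\label{e:a1}
\limsup_N\P(\xi_T^{\mathbf 0}\ne\xi^*_T)\le\frac{2a_1}{3\eps}.
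\end{equation}

\emph{Step 3: lowering the entry rate.} Let $\omega$ be the open ASEP with $\alpha$ replaced by $\alpha'\in(\gamma+\frac{1-q}2,\alpha)$, obtained by thinning the rings that write $1$ on the left. Let $\omega^*\le\xi^*$ be its stationary version. As $\alpha'\downarrow\gamma+\frac{1-q}2$, its value of $a_1$ tends to $0$. So by \eqref{e:a1}, we can choose $\alpha'$ such that $\omega^{\mathbf 0}_T=\omega_T^*$ with probability as close to $1$ as we wish. On this event,
\[
\omega^*_t\le\xi^{\mathbf 0}_t\le\xi^*_t\qquad\text{for all }t\ge T.
\]
By Proposition \ref{p:static}(3), at each fixed time $\omega^*$ and $\xi^*$ agree beyond site $w$, except with a probability that is small for large $w$. When they do, the sorting event merges $\xi^{\mathbf 0}$ and $\xi^*$. By \eqref{e:attempts}, $\xi^{\mathbf 0}_{2T}=\xi^*_{2T}$ with high probability. Reflection gives the same for $\xi^{\mathbf 1}$, and monotonicity gives it for all initial configurations. Since $\eps$ is arbitrary, this proves the proposition.
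\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tech}(2)]
Start $\zeta$ from any configuration, let $T=\eps N^2$, and let $\xi^*$ be stationary. All estimates below are uniform in $\zeta_0$. By Proposition \ref{p:coal}, with high probability $\xi^*_T$ is inside $\zeta_T$, and all lines alive at time $T$ have exited by time $2T$. On the first of these events, the lines born after time $T$ obey the bounds used for Corollary \ref{c:stat}. So at each time in $[2T,4T]$, the distances of the lines to their ends of birth are tight. Moreover,
\[
\P\big(K(\zeta_{2T})\ne K(\zeta_{4T})\big)\lesssim\eps+o(1),
\]
since the number of lines born on the left changes only when a transit is completed.

At time $2T$, start copies $\zeta^k$ from $\Pi_k$, independently of the past. Their laws are $O(\Pi)$, so they satisfy the same bounds. With high probability, $\xi^*$ is inside each of them from time $3T$ on.

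Suppose that $\xi^*$ is inside two configurations which have the same value of $K$ and whose light particles are all within distance $w$ of the ends. Then the sorting event makes them equal. We apply \eqref{e:attempts} on a window $[4T-m,4T]$ of fixed length. With high probability $K$ is constant on this window, by tightness and because slots move at bounded rates. Letting $m\to\infty$ and then $w\to\infty$, we get
\[
\P\big(K(\zeta_{4T})=K(\zeta^k_{4T}),\ \zeta_{4T}\ne\zeta^k_{4T}\big)\to0 .
\]
Thus $\zeta_{4T}=\zeta^{k}_{4T}$ for $k=K(\zeta_{2T})$, except with probability $O(\eps)+o(1)$.

The law of $\zeta^k_{4T}$ is at most $\Pi_k$ on $\{K=k\}$, and it gives this set mass $1-O(\eps)-o(1)$. It is therefore within $O(\eps)+o(1)$ of $\Pi_k$. So the law of $\zeta_{4T}$ is within $O(\eps)+o(1)$ of a mixture of the $\Pi_k$. We apply this to the last $4T$ units of time before $tN^2$ and let $\eps\to0$. The weights of the mixture may be replaced by the probabilities of the sets $\{K=k\}$ at the cost of doubling the error.
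\end{proof}

\section{Convergence of the Jump Rates}\label{s:conv}

It remains to prove Theorem \ref{t:tech}(3). By Corollary \ref{c:stat}, the matrices $\Pi_kP_{tN^2}(K=k')$ are Lipschitz in $t$ up to $o(1)$. Take any subsequence along which they converge for all $t$, for each number of light particles up to $r$. By Theorem \ref{t:tech}(1) and (2), the limits are continuous Markov semigroups with stationary laws $\varpi$. We call their generators $\widetilde\Q^{(1)},\dots,\widetilde\Q^{(r)}$, and we must show that they are those of Definition \ref{d:chain}.

For one light particle, $|n_\to-n_\gets|\le1$, and so
\[
n_\to-n_\to n_\gets\le\mathbf 1_{\{n_\to=1,\,n_\gets=0\}}\le n_\to .
\]
By Lemma \ref{l:noreturn} and Corollary \ref{c:stat}, the stationary probability that $K(\zeta_0)=1$ and $K(\zeta_{\eps N^2})=0$ is $\eps N^2\nu+O(\eps^2)+o(1)$. Then \eqref{e:nu} gives $\widetilde\Q^{(1)}(1,0)=3/(2a_1)$. By reflection, $\widetilde\Q^{(1)}=\Q^{(1)}$.

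To pass from $r-1$ to $r$, we use the numbers
\[
m_k:=\sum_{i=1}^k\big(q^{1-i}+\tau q^{i-1}\big).
\]

\begin{proposition}\label{p:rel}
For $r\geq2$, the following relations and their reflections hold:
\begin{align}
\widetilde\Q^{(r-1)}(k,k-j)&=\widetilde\Q^{(r)}(k,k-j),&&1\le j\le k<r,\label{e:r1}\\
m_r\widetilde\Q^{(r-1)}(r-1,r-1-j)&=m_{r-j}\widetilde\Q^{(r)}(r,r-j)+(m_r-m_{r-j-1})\widetilde\Q^{(r)}(r,r-j-1),&&1\le j<r.\label{e:r2}
\end{align}
\end{proposition}

\begin{lemma}\label{l:unique}
Suppose that $\widetilde\Q^{(r-1)}=\Q^{(r-1)}$, that $\varpi$ is stationary for $\widetilde\Q^{(r)}$, and that the relations of Proposition \ref{p:rel} hold. Then $\widetilde\Q^{(r)}=\Q^{(r)}$.
\end{lemma}

Lemma \ref{l:unique} is proved in Appendix \ref{a:tech}. These two results complete the proof of Theorem \ref{t:tech} by induction on $r$.

To prove Proposition \ref{p:rel}, we number the slots $1,\dots,r$. Gate $i$ is a gate between slots $i$ and $i+1$. We also call a ring of the left or right end at a light particle gate $0$ or gate $r$. The \emph{schedule} is the trajectory of $\zeta$ together with the times of all gates. The outcomes of the gates are independent of the schedule.

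Start from $\Pi_k$, and set $i^-_0=k+1$ and $i^+_0=k$. Decrease $i^-$ by one whenever gate $i^--1$ occurs, and increase $i^+$ by one whenever gate $i^+$ occurs. Anything carried by the gates from the slots above $k$ remains in the slots at least $i^-_t$. Anything carried from the other slots remains in the slots at most $i_t^+$. Let $T=\eps N^2$ and $K_T:=K(\zeta_T)$.

\begin{lemma}\label{l:pass}
Each of the events $\{i_T^-\le K_T\}$ and $\{i^+_T>K_T\}$ has probability $O(\eps)+o(1)$. Their intersection has probability $O(\eps^2)+o(1)$.
\end{lemma}

\begin{proof}
By tightness, the sorting event and \eqref{e:attempts}, with high probability the gates $K_T-1,\dots,0$ occur in this order during $[T,2T]$, and so do the gates $K_T+1,\dots,r$. The two events therefore imply, with high probability, that $i^-_{2T}=0$ and that $i^+_{2T}=r+1$, respectively.

Use the lines of the stationary process. With high probability, the lines born on the left occupy exactly the first $k$ slots at time $0$. Condition on this, on the past and on the schedule. At a gate between lines born at different ends, the one born on the left is put on the right with probability at least $q/(1+q)$. We can thus attach independent coins with this success probability to the gates, so that a success forces this outcome.

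Let $Y$ start from $k$. At a gate $i\in[1,r-1]$ with $Y\in\{i,i+1\}$, let it move to $i+1$ on a success and to $i$ otherwise. At gate $0$, let it move from $0$ to $1$. Until a line born on the left exits on the right, the last slot holding such a line is at least $Y$. By Lemma \ref{l:min}, applied with the weights $q^i$, the probability that $Y_t=i_t^+$ is bounded below while $i^+_t\le r$. So if $i^+_{2T}=r+1$, then with probability bounded below $Y=r$ at the gate where $i^+$ reaches $r+1$. This forces a transit from left to right to be completed during $[0,2T]$.

The same holds in the other direction. Both events are increasing in the same coins. By the Harris inequality, if $i^-_{2T}=0$ and $i^+_{2T}=r+1$, then both transits occur with probability bounded below. The lemma now follows from Corollary \ref{c:stat}(2) and (3), and from Lemma \ref{l:noreturn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rel}]
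Replace one light particle of $\zeta_0$ by $0$ or $1$, and run the resulting process $\zeta'$ with the same clocks. It has $r-1$ light particles, and it differs from $\zeta$ in one marked slot. The marked slot and its letter change only at gates.

Outside the two events of Lemma \ref{l:pass}, we have $K_T=k$ and the mark stays on its side, so $K(\zeta'_T)=K(\zeta_0')$. By Theorem \ref{t:tech}(2), letting $\eps\to0$, the law of $K(\zeta'_{tN^2})$ converges to the row of $\exp(t\widetilde\Q^{(r-1)})$ indexed by $K(\zeta_0')$.

For \eqref{e:r1}, let $k<r$ and mark slot $r$. If $i_T^->K_T$, the mark is still on the right and $K(\zeta_T')=K_T$. If $i^+_T\le K_T$, the $k$ light particles of $\zeta'$ that started on the left are still on the left, so both $K(\zeta'_T)$ and $K_T$ are at least $k$. By Lemma \ref{l:pass}, the events $\{K(\zeta'_T)=k-j\}$ and $\{K_T=k-j\}$ therefore agree up to probability $O(\eps^2)+o(1)$. We let $N\to\infty$, divide by $\eps$, and let $\eps\to0$.

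For \eqref{e:r2}, let $k=r$, and choose the marked slot and its letter with the law
\[
\mu(i,1):=q^{1-i}/m_r,\qquad\mu(i,0):=\tau q^{i-1}/m_r .
\]
Each of the gates $0,\dots,r-1$ resamples the mark according to $\mu$ conditioned on a pair of states. By induction over the gates, the law of the mark given the schedule agrees with $\mu$ on all slots below $i^-_t$. Hence, if $i_T^->K_T$, the mark is on the left at time $T$ with conditional probability $m_{K_T}/m_r$.

The event $K(\zeta'_T)=r-1-j$ occurs when $K_T=r-j$ and the mark is on the left, or when $K_T=r-j-1$ and the mark is on the right. In both cases $K_T<r\le i_T^+$. By Lemma \ref{l:pass}, we may then assume $i^-_T>K_T$ at a cost of $O(\eps^2)+o(1)$. The same limits as before give \eqref{e:r2}.
\end{proof}

\appendix

\section{Technical Lemmas}\label{a:tech}

\begin{lemma}\label{l:min}
Fix positive weights on a finite set. Start a chain from a point, and apply any finite deterministic sequence of steps, each of which resamples according to the weights within some disjoint pairs. Then every state of positive probability has probability at least a constant depending only on the weights.
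\end{lemma}

\begin{proof}
A step replaces the ratio of the law to the weights by its weighted average on each pair. If the support does not grow, the minimum of this ratio over the support does not decrease. The support grows a bounded number of times, and each time the minimum drops by at most a bounded factor.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gates}]
Consider the two lines from $x$ and $z$. The line from $x$ evolves in the environment $\eta$ if it has the higher priority, and in the environment $\eta'$ if it has the lower. Condition on the slots and gates up to time $t$. If there is no gate, this line is in the same slot in both cases. Otherwise, the last gate puts it in the right slot with probability $1/(1+q)$ in the first case and $q/(1+q)$ in the second.

If exactly one slot has exited on the right, it is the right slot. This proves (1). The two conditional laws of $X_t$ are within a factor $q^{-1}$ of each other, and the two environments differ in at most one site. This proves (2), except for the statement about $\kappa$.

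For $m$ lines, the gates are steps as in Lemma \ref{l:min} on the arrangements of the lines in the slots. The weight of an arrangement is $q^{\ell}$, where $\ell$ counts the pairs with the higher priority on the left. The set of reachable arrangements does not depend on the priorities. So changing the priorities changes the probability of any event about the exit sides by at most a factor depending on $m$ and $q$.

For two lines from $x<y$, the probability that the first exits on the right and the second on the left is between $q\kappa/(1+q)$ and $\kappa$. Giving these two lines the highest priorities among $m$ proves (3). Giving a third line the highest or the lowest priority shows that $\kappa$ is tame.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:unique}]
We have $m_k-m_{k-i}=[i]q^{1-k}(1+\tau q^{2k-i-1})$. We first check that the generators $\Q$ satisfy the relations. This is clear for \eqref{e:r1}. For \eqref{e:r2}, put
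\[
z_k:=\frac{m_ka_k}{a_{k-1}}=\frac{q^{1-k}-C-D-\tau q^{k-1}}{1-q}.
\]
The relation becomes $z_r-z_{r-j}=[j](m_r-m_{r-j-1})/[j+1]$, and both sides equal $[j](q^{1-r}+\tau q^{r-j-1})$.

By \eqref{e:r1} and its reflection, $\widetilde\Q^{(r)}-\Q^{(r)}$ vanishes outside rows $0$ and $r$. For $1\le j\le r$, let $x_j$ be $a_r$ times its $(r,r-j)$ entry, and let $y_j$ be $b_r$ times its $(0,j)$ entry. Stationarity gives $x_{r-k}+y_k=0$ for $0<k<r$, and $x_r=\sum_jy_j$. With $m'_k$ defined from $\tau'$, relation \eqref{e:r2} and its reflection give
\[
m_{r-j}x_j+(m_r-m_{r-j-1})x_{j+1}=0,\qquad m'_{r-j}y_j+(m'_r-m'_{r-j-1})y_{j+1}=0,\qquad1\le j<r.
\]
It therefore suffices to show that $x_{r-1}=-y_1$ vanishes.

If $r=2$, the equations give $x_1(1-m_1/m_2-m_1'/m_2')=0$. Both ratios are less than $1/2$, because $\tau,\tau'<1$.

If $r\ge3$, we use the first equation with $j=r-2$ and the second with $j=1$. They force $x_{r-1}=0$ unless the ratio
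\[
\frac{m_2\,m'_{r-1}}{(m_r-m_1)(m'_r-m'_{r-2})}=\frac{s(1+u)(1+v)}{(1+su)(1+sv)},\qquad(s,u,v):=(q^{r-1},\tau q,\tau'q^{r-2}),
\]
equals $1$. The denominator on the right exceeds the numerator by $(1-s)(1-suv)>0$.
\end{proof}

\section{Pointwise Convergence}\label{a:point}

In this appendix we prove Proposition \ref{p:static}. We first find the limit of the walk for a fixed starting height, with a bound that allows us to sum over that height.

Let $\lambda:=4/(1-q)$. The matrix $\bC$ is conjugate, by a bounded diagonal matrix, to a symmetric Jacobi matrix whose spectrum is $[0,\lambda]$. Let $P(x)$ solve $\bC P=xP$ with $P_1=1$. For the spectral measure $\mathfrak m$ of the first basis vector,
\[
(\bC^N)_{n,n'}=\frac1{[n']}\int x^NP_n(x)P_{n'}(x)\,\mathfrak m(dx).
\]
The recurrence for $P_n$ is the Chebyshev recurrence with a perturbation of size $O(q^n)$. Gronwall's inequality therefore gives $|P_n(x)|\lesssim n$ on $[0,\lambda]$. The vector $\psi:=P(\lambda)$, extended by $\psi_0=0$, satisfies
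\[
\psi_{n+1}-2\psi_n+\psi_{n-1}=\frac{4q^n}{1-q^n}\psi_n .
\]
So it is increasing and convex, with bounded increments and $\psi_n\ge n$. Set $\psi^*_n:=\psi_n/[n]$. The normalized measures $x^N\mathfrak m(dx)$ concentrate at $\lambda$. Thus, for exponentially decaying vectors and fixed $j$,
\begin{equation}\label{e:ratio}
\frac{\langle U|\bC^{N-j}|U'\rangle}{\langle1|\bC^N|1\rangle}\to\lambda^{-j}\langle U|\psi\rangle\langle\psi^*|U'\rangle .
\end{equation}
The basis vectors $\langle1|$ and $|1\rangle$ are the boundary vectors for the rates $(1,0)$. Applying \eqref{e:usw} to $\langle W|\bC^N|1\rangle$ and $\langle1|\bC^N|1\rangle$ shows that $\langle W|\psi\rangle>0$. In the same way, $\langle\psi^*|V\rangle>0$. In particular, $Z_N\neq0$ for large $N$.

\begin{proof}[Proof of Proposition \ref{p:static}]
(1) Let $y:=2-2\cos\theta$, and let $\E_N$ be the average against the normalized integrand of $I_N$. Then $J=(1-q)\E_N[(4-y)^{-1}]$. The integrand vanishes to second order at $\theta=0$. By Laplace's method, $Ny/4$ converges with all moments to a Gamma$(3/2)$ variable, and so $\mathrm{Var}_N(y)\sim24/N^2$.

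The logarithmic derivatives of the integrand in the rates are smooth functions of $y$, and the left and right rates enter through separate factors. So a first derivative of $J$ is a covariance of two smooth functions of $y$, which is $O(N^{-2})$. A mixed derivative is a third joint cumulant, which is $O(N^{-3})$.

For $r=1$, summing over the position of the light particle gives the partition function $Z_N^*=\langle W|\bD\bC^N-\bC^N\bD|V\rangle$. The boundary relations give $J^*=Z^*_{N-1}/Z_N^*$ and
\[
Z_N^*=\varrho Z_{N+1}-\Big(\frac1{\alpha+\gamma}+\frac1{\beta+\delta}\Big)Z_N=Z_N\,\E_N\Big[a_1+b_1-\frac{\varrho\, y}{1-q}\Big].
\]
Therefore
\[
J-J^*\sim\frac{\varrho\,\mathrm{Cov}_N\big(y,(4-y)^{-1}\big)}{a_1+b_1}\sim\frac{3\varrho}{2(a_1+b_1)N^2}.
\]

(2) By \eqref{e:ratio}, the limit is a mixture with weights $c_n:=W_n\psi_n/\langle W|\psi\rangle$. Under $\mu_n$, the letters are generated by the Markov chain $(n_t)$ started from $n$ with transition probabilities $\bC_{n,n'}\psi_{n'}/(\lambda\psi_n)$. Given the past and the current height $n$, the next letter is $1$ with probability
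\[
\frac{\psi_n+\psi_{n+1}}{\psi_{n-1}+2\psi_n+\psi_{n+1}}\ge\frac12 .
\]

(3) Let $\bn:=\mathrm{diag}(n)$. Since $\bD-\bE=\bC\bn-\bn\bC$,
\[
2M_w-(N-w)=\frac{\langle W|\bC^N\bn|V\rangle-\langle W|\bC^w\bn\bC^{N-w}|V\rangle}{Z_N}\to\frac{\langle\psi^*|\bn|V\rangle}{\langle\psi^*|V\rangle}-\sum_nc_nF_n(w),
\]
where $F_n(w):=\E_n[n_w]$. Applying \eqref{e:ratio} to $\langle\partial W|$ as well shows that the derivatives converge. The first term of the limit does not depend on $(\alpha,\gamma)$. Also $\sum_nc_n=1$, and $c_n$ and $\partial c_n$ decay exponentially. So it suffices to show that $F_n(w)-F_1(w)$ is $O(n^2)$ and tends to $0$ as $w\to\infty$.

The chain has positive drift which tends to $0$ at infinity, and it moves with probability at least $1/2$. Hence $n_t^2-t/2$ is a submartingale, and the hitting time $\varsigma$ of $n$ from $1$ has mean at most $2n^2$. The chain is transient, because $\sum_j(\psi_j\psi_{j+1})^{-1}<\infty$. Thus the increments of $F_n$ lie in $[0,1]$ and tend to $0$. The claim follows by dominated convergence from
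\[
|F_n(w)-F_1(w)|\le\E\big[F_n(w)-F_n((w-\varsigma)_+)\big]+n\P(\varsigma>w).
\]

(4) Let $\bG:=\sum_{j\ge0}\lambda^{-j-1}\bC^j$. The resistances $(\psi_j\psi_{j+1})^{-1}$ of the chain are of order $j^{-2}$, which gives $\bG_{n,n'}\lesssim n'$. So $\phi_k:=(\bG\bA)^k\psi$ is bounded for $k\ge1$. Apply \eqref{e:ratio} to fixed distances of the light particles from the two ends, and sum over these distances using tightness. We find that $\Pi(K=k)$ is asymptotically proportional to
\[
\langle W|\phi_k\rangle\,\langle\psi^*|(\bA\bG)^{r-k}|V\rangle ,
\]
provided that these numbers are positive. Transposition followed by conjugation with $\mathrm{diag}([n])$ exchanges $\bD$ with $\bE$ and fixes $\bA$. It is therefore enough to show that $\langle W|\phi_k\rangle=a_k\langle W|\psi\rangle$.

Put $\mathbf d:=(1-q)\bD-1$, $\mathbf e:=(1-q)\bE-1$ and $\mathbf T:=\lambda-\bC$. Then
\[
\mathbf T\mathbf d-\mathbf d\mathbf T=(1-q)\bA=\mathbf e\mathbf T-\mathbf T\mathbf e,\qquad\mathbf d\bA=q\bA\mathbf d,\qquad\bA\mathbf e=q\mathbf e\bA,\qquad\mathbf T\phi_k=\bA\phi_{k-1},
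\]
with $\phi_{-1}:=0$. We claim that for $k\geq1$,
\begin{equation}\label{e:phi}
(1-q^k)\phi_k=(\mathbf d-q^{k-1})\phi_{k-1}=(1-q^{k-1}\mathbf e)\phi_{k-1}.
\end{equation}
By induction, $\mathbf T$ maps the second expression to $\big(q(1-q^{k-1})+1-q\big)\bA\phi_{k-1}$ and the third to $\big(1-q^{k-1}+q^{k-1}(1-q)\big)\bA\phi_{k-1}$. Both equal $(1-q^k)\mathbf T\phi_k$. All three expressions are bounded, which for $k=1$ holds because $\psi$ has bounded increments. The kernel of $\mathbf T$ is spanned by the unbounded vector $\psi$, so \eqref{e:phi} follows.

Finally, the left boundary relation reads $\langle W|(\mathbf e+CD\,\mathbf d)=(C+D)\langle W|$. Applying it to $\phi_{k-1}$ and using \eqref{e:phi} gives
\[
(1-q^k)(1-CDq^{k-1})\langle W|\phi_k\rangle=(1-Cq^{k-1})(1-Dq^{k-1})\langle W|\phi_{k-1}\rangle ,
\]
which is the recursion for $a_k$.
\end{proof}

\end{document}
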